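\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{qu}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\N}{\mathcal N}
\newcommand{\tp}{\mathrm{top}}

\title{A surjunctivity theorem for cellular automata\\ on real algebraic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cellular automaton $\tau:A^\Gamma\to A^\Gamma$ over a group $\Gamma$ is \emph{uniformly injective} if each coordinate of a configuration is determined by a fixed finite window of its image.

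We prove the real counterpart of Gromov's surjunctivity theorem for non-singular alphabets: if $\Gamma$ is sofic and $A$ is a non-singular real algebraic set, then a uniformly injective automaton with a regular local rule is bijective. For $A=\R^n$ this holds over every group. Over a saturated real closed field, injectivity suffices.

Since real injectivity does not survive reduction modulo a prime, we replace the number of points over a finite field by two multiplicative topological invariants. Removing an arc-symmetric subset makes the first one decrease or the second one increase.
\end{abstract}

\tableofcontents

\section{Introduction}

The word \emph{surjunctive} was coined by W. Gottschalk \cite{Got73} for objects whose injective endomorphisms are all surjective. Complex algebraic varieties are surjunctive by the theorem of J. Ax \cite{Ax69} and A. Grothendieck. The real case has its own history. It was settled by A. Białynicki-Birula and M. Rosenlicht \cite{BBR62} for $\R^n$, by A. Borel \cite{Bor69} for non-singular algebraic sets and by K. Kurdyka \cite{Kur99} in general. A. Parusiński \cite{Par04} then showed that the injective endomorphisms are homeomorphisms.

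A \emph{cellular automaton} with alphabet $A$ over a group $\Gamma$ is a self-map of $A^\Gamma$ which computes every coordinate from finitely many neighboring ones, using the same local rule everywhere. M. Gromov \cite{Gro99} extended the theorem of Ax to these infinite-dimensional maps: \emph{if $\Gamma$ is sofic and $A$ is a complex algebraic variety, then an injective cellular automaton on $A^\Gamma$ with a regular local rule is surjective.} See also B. Weiss \cite{Wei00} for finite alphabets, and T. Ceccherini-Silberstein, M. Coornaert and X. K. Phung \cite{CSC11,CSCP19,Phu20} for further results over algebraically closed fields. A counterexample with a finite alphabet and a non-sofic group has recently been announced \cite{OAI26}.

The problem studied here is whether Gromov's theorem has a real counterpart. When $\Gamma$ is residually finite, one may apply the finite-dimensional theorem to the periodic configurations. For a general sofic group there are too few of them, and the complex proof counts points over finite fields. That proof is not available over $\R$, where a map such as $t\mapsto t^3+t$ is injective only on real points. To our knowledge, the real problem was open even for amenable groups and $A=\R^n$.

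In this paper, we solve it for all non-singular alphabets.

One point of the formulation needs care. Because $\mathbb C$ is a saturated field, an injective complex automaton is automatically \emph{uniformly injective}: a finite window of the image determines the input at the origin. The real counterpart of the complex hypothesis is therefore injectivity over a saturated real closed field or, over $\R$ itself, uniform injectivity. Our main theorem reads as follows: \emph{let $A$ be a non-singular real algebraic set and let $\tau:A^\Gamma\to A^\Gamma$ be a uniformly injective cellular automaton with a regular local rule. If $\Gamma$ is sofic, or if $A=\R^n$ and $\Gamma$ is arbitrary, then $\tau$ is bijective and its inverse is a cellular automaton with a continuous local rule.} The trivial group gives back Borel's theorem, and finite alphabets give back the Gromov--Weiss theorem. We do not treat singular alphabets, and we do not decide whether plain injectivity over $\R$ itself is enough, see Question \ref{qu:open}.

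The idea is to compare two measurements of the size of the image on a finite approximation of $\Gamma$. On the one hand, the image is a copy of the full shift, up to a small boundary. On the other hand, if a pattern is missed, then it is missed at a positive proportion of the sites, and this should change the size by an exponential factor. The two notions of size that we use are defined in subsection \ref{sect:inv}. They are suggested by the two ends of the exact sequence in Borel's proof.

These invariants only detect the removal of a cycle. Hence we first have to show that the missed patterns form a closed arc-symmetric set. We recall these sets in subsection \ref{sect:AS}. In subsection \ref{sect:sub} we prove that $\tau$ is generically a submersion, by the trace argument used by I. Kaplansky \cite{Kap69} for group rings. In subsection \ref{sect:missed} we pass from generic points to all points by an invariance of domain argument in the spirit of \cite{Par04}. These two steps hold for every group. The comparison itself is carried out in subsections \ref{sect:models} and \ref{sect:end}, and follows the counting scheme of Gromov and Weiss.

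\section{Preliminaries}

Homology and cohomology have coefficients in $\mathbb Z_2$, and $H^{BM}_*$ denotes Borel--Moore homology. Topological terms refer to the Euclidean topology. As in \cite{BCR}, a non-singular algebraic set has the same dimension at all its points. It may be disconnected or non-compact.

\subsection{Arc-symmetric sets and maps}\label{sect:AS}

Arc-symmetric sets are due to Kurdyka \cite{Kur88}. We use the projective version of \cite{Par04}, which also controls the behavior at infinity. A subset of $\R^n$ is viewed as a subset of $\mathbb P^n_\R$.

\begin{defn}
A semialgebraic set $X\subset\mathbb P^n_\R$ is an \emph{$\AS$-set} if every analytic arc $\gamma:(-1,1)\to\mathbb P^n_\R$ which lies in $X$ for $t<0$ also lies in $X$ for small $t>0$. An \emph{$\AS$-map} is a map whose graph is an $\AS$-set.
\end{defn}

\begin{thm}[\cite{Kur88,Par04}]\label{thm:AS}\
\begin{enumerate}[label=(\roman*),nosep]
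\item The class $\AS$ contains the algebraic sets. It is stable under boolean operations, products, inverse images by $\AS$-maps and images by injective $\AS$-maps.
\item Any intersection of closed $\AS$-subsets of $\R^n$ is the intersection of finitely many of them.
\item A non-empty $\AS$-set $X$ is contained in a compact $\AS$-set $X'$ with $\dim(X'\setminus X)<\dim X$.
\item In a semialgebraic triangulation of a compact $\AS$-set of dimension $k$, each $(k-1)$-simplex is a face of an even number of $k$-simplices.
\end{enumerate}
\end{thm}

In particular, regular maps between algebraic sets are continuous $\AS$-maps.

\begin{rem}\label{rem:cycle}
Let $X$ be an $\AS$-set of dimension $k$, and let $X_\tp$ be the set of points of $X$ where the local dimension is $k$. By (iii) and (iv), the closure of $X_\tp$ in $\mathbb P^n_\R$ is a $k$-cycle. If $X$ is locally compact, then $X_\tp$ is open in this closure, so it is a Borel--Moore $k$-cycle.
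\end{rem}

\begin{lemma}[Invariance of domain]\label{lem:domain}
Let $f:X\to Y$ be a continuous semialgebraic injection from a locally compact $\AS$-set to a non-singular algebraic set of dimension $k$. If $\dim_xX=k$, then $f$ sends every neighborhood of $x$ onto a neighborhood of $f(x)$.
\end{lemma}
\begin{proof}
By injectivity, $\dim X=k$. Let $K$ be a compact semialgebraic neighborhood of $x$ in $X$, and let $\partial K$ be its frontier in $X$. Choose an open ball $B\subset Y$ around $f(x)$ which misses the compact set $f(\partial K)$. Then $X_\tp\cap K\cap f^{-1}(B)$ is a non-empty open subset of $X_\tp$, and $f$ maps it homeomorphically onto a closed subset of $B$. By Remark \ref{rem:cycle}, this subset is a non-zero Borel--Moore $k$-cycle of the connected $k$-manifold $B$. Hence it is the whole of $B$.
\end{proof}

\subsection{Two multiplicative invariants}\label{sect:inv}

Let $A$ be a non-empty non-singular algebraic set. By resolution of singularities \cite{Hir64}, we may identify $A$ with a Zariski open subset of a compact non-singular algebraic set $\overline A$, which we fix. In this subsection $D$, $E$ and $W$ are finite sets.

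\begin{defn}
For an open semialgebraic set $U\subset A^E$, we denote by $p(U)$ the rank of the restriction map $H^*(\overline A^E)\to H^*(U)$.
\end{defn}

Clearly $p(U')\le p(U)$ if $U'\subset U$, and $p(U)\ge1$ if $U\ne\varnothing$. The Künneth formula gives $p(U_1\times U_2)=p(U_1)p(U_2)$.

\begin{lemma}\label{lem:p}
Let $U\subset A^E$ be open and semialgebraic. If there is a continuous $\AS$-map $\xi:U\to A^D$ with a continuous section, then $p(U)\ge p(A)^{|D|}$.
\end{lemma}
\begin{proof}
The graph $G$ of $\xi$ is an $\AS$-set of pure dimension $\dim U$. Thus its closure $\overline G$ in $\overline A^E\times\overline A^D$ is a cycle. Given $\alpha\in H^*(\overline A^D)$, let $\alpha'\in H^*(\overline A^E)$ be the Poincaré dual of
$$(\mathrm{pr}_1)_*\left(\mathrm{pr}_2^*\alpha\cap[\overline G]\right).$$
Since $\xi$ is continuous, the part of $\overline G$ above $U$ is $G$. Proper push-forward commutes with restriction to open sets, so $\alpha'|_U\cap[U]=\xi^*\alpha\cap[U]$ in $H^{BM}_*(U)$. Hence $\alpha'|_U=\xi^*\alpha$. Finally, $\xi^*:H^*(A^D)\to H^*(U)$ is injective because $\xi$ has a section. So $p(U)\ge p(A^D)$.
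\end{proof}

\begin{defn}
Let $X$ be a semialgebraic set. We denote by $\N_0(X)$ the set of its connected components. For $j\ge1$, we denote by $\N_j(X)$ the set of pairs $(C,\alpha)$, where $C$ is a connected component of $X$ and $\alpha\in H_j(C)$ is the class of some continuous map $S^j\to C$. These sets are finite, and we set $n_j(X)=|\N_j(X)|$.
\end{defn}

\begin{rem}\label{rem:N}
Each $\N_j$ is a functor for continuous maps. It commutes with finite products, because homotopy groups do and the Hurewicz map is additive. So $n_j(X\times Y)=n_j(X)n_j(Y)$. Moreover, if $X$ is a smooth manifold and $S\subset X$ is closed and semialgebraic of codimension greater than $j$, then $\N_j(X\setminus S)\to\N_j(X)$ is onto, by general position.
\end{rem}

Let $S\subset A^W$ be closed and semialgebraic of codimension $c\ge1$. Take a point near which $S$ is a submanifold of codimension $c$, and a small $c$-disc transverse to $S$ at this point and meeting $S$ nowhere else. We call the boundary of such a disc a \emph{meridian} of $S$.

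\begin{prop}\label{prop:dichotomy}
Let $S\subset A^W$ be a non-empty closed $\AS$-set of codimension $c\ge0$, and let $U=A^W\setminus S$. Then at least one of the following holds:
\begin{enumerate}[label=(\Roman*),nosep]
\item $p(U)<p(A^W)$;
\item $c\ge1$, some class $\eta\in H^{c-1}(U)$ takes the value $1$ on every meridian of $S$, and $n_{c-1}(U)>n_{c-1}(A^W)$.
\end{enumerate}
\end{prop}
\begin{proof}
The cycle $S_\tp$ defines a non-zero class $\theta\in H^{BM}_{\dim S}(S)\simeq H^c(A^W,U)$. Consider the exact sequence
$$H^{c-1}(U)\xrightarrow{\ \partial\ }H^c(A^W,U)\longrightarrow H^c(A^W)\longrightarrow H^c(U),$$
and let $s\in H^c(A^W)$ be the image of $\theta$. The closure of $S_\tp$ in $\overline A^W$ is also a cycle, so $s$ is the restriction of a class of $\overline A^W$. Since $s|_U=0$, we get (I) if $s\ne0$.

Assume that $s=0$. Then $c\ge1$ and $\theta=\partial\eta$ for some $\eta$. As $\theta$ takes the value $1$ on the transverse discs, $\eta$ takes the value $1$ on the meridians. The map $\N_{c-1}(U)\to\N_{c-1}(A^W)$ is onto by Remark \ref{rem:N}, and we claim that it is not injective. If $c=1$, the two points of a meridian lie in distinct components of $U$ and in the same component of $A^W$. If $c\ge2$, a meridian is a sphere whose class is non-zero in $U$ and zero in $A^W$. This proves (II).
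\end{proof}

\subsection{Automata \& sofic groups}

Let $\Gamma$ be a group. For $x\in A^\Gamma$, $g\in\Gamma$ and $F\subset\Gamma$, we write $x[gF]\in A^F$ for the pattern $h\mapsto x(gh)$.

\begin{defn}
Let $M\subset\Gamma$ be finite. The \emph{cellular automaton} with \emph{local rule} $\mu:A^M\to A$ is the map $\tau:A^\Gamma\to A^\Gamma$ given by $\tau(x)(g)=\mu(x[gM])$. It is \emph{uniformly injective} if there is a finite set $N\subset\Gamma$ such that, for all $x,x'\in A^\Gamma$,
\begin{equation}\label{eq:unif}
\tau(x)|_N=\tau(x')|_N\ \Longrightarrow\ x(1)=x'(1).
\end{equation}
\end{defn}

Since $\tau$ commutes with left translations, \eqref{eq:unif} implies that $\tau(x)|_{gN}$ determines $x(g)$ for every $g$. In particular $\tau$ is injective. For a finite set $F\subset\Gamma$, we denote by $\tau_F:A^{FM}\to A^F$ the map induced by $\tau$.

\begin{defn}[\cite{Gro99,Wei00}]\label{defn:sofic}
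The group $\Gamma$ is \emph{sofic} if, for every finite $B\subset\Gamma$ and every $\varepsilon>0$, there are a non-empty finite set $V$ and permutations $v\mapsto v\cdot g$ of $V$, indexed by $g\in\Gamma$, such that at least $(1-\varepsilon)|V|$ points $v$ satisfy
\begin{equation}\label{eq:good}
v\cdot1=v,\qquad (v\cdot g)\cdot h=v\cdot(gh)\ \text{ for }g,h\in B,\qquad g\mapsto v\cdot g\ \text{ is injective on }B.
\end{equation}
\end{defn}

Amenable groups and residually finite groups are sofic, and so are the subgroups of a sofic group.

\section{The main theorem}

\begin{thm}[Main theorem]\label{thm:main}
Let $\Gamma$ be a group and let $A$ be a non-singular real algebraic set. Assume one of the following:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Gamma$ is sofic;
\item $A$ has the $\mathbb Z_2$-homology of a point, for instance $A=\R^n$.
\end{enumerate}
Let $\tau:A^\Gamma\to A^\Gamma$ be a uniformly injective cellular automaton whose local rule is a continuous $\AS$-map, for instance a regular map. Then $\tau$ is bijective, and $\tau^{-1}$ is a cellular automaton whose local rule is a continuous $\AS$-map.
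\end{thm}

The next statement is the direct analogue of Gromov's theorem. It applies to any non-principal ultrapower of $\R$ indexed by $\mathbb N$.

\begin{cor}\label{cor:sat}
Let $\Gamma$ and $A$ be as in Theorem \ref{thm:main}, and let $R$ be an $\aleph_1$-saturated real closed extension of $\R$. Then every injective cellular automaton $\tau$ on $A(R)^\Gamma$ whose local rule is regular over $R$ is bijective.
\end{cor}
\begin{proof}
The map $\tau$ is a product of copies of the automaton with the same rule over the subgroup generated by $M$, one copy for each left coset. So we may assume that $\Gamma$ is countable. The countably many conditions $x(1)\ne x'(1)$ and $\tau(x)(g)=\tau(x')(g)$, $g\in\Gamma$, have no common solution. By saturation, finitely many of them have none. Thus \eqref{eq:unif} holds for some finite $N$.

Fix a finite $F\subset\Gamma$ and a bound on the degrees of the numerators and denominators of the rule. The assertion that $\tau_F$ is onto for every regular rule $A^M\to A$ with this bound satisfying \eqref{eq:unif} is a first-order sentence with real parameters. It holds in $\R$ by Theorem \ref{thm:main}, hence in $R$ by the Tarski--Seidenberg principle. So all the maps $\tau_F$ are onto, and a second use of saturation shows that $\tau$ is onto.
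\end{proof}

\begin{eg}
Let $A=\R^2$ and $s\in\Gamma$. The automaton
$$\tau(a,b)(g)=\left(a(g),\ b(g)^3+(1+a(gs)^2)\,b(g)\right)$$
is uniformly injective, but its complexification is not injective. Thus the hypothesis of Theorem \ref{thm:main} does not imply that of the complex theorem. Here the inverse rule is not regular, which is why we work with continuous $\AS$-maps.
\end{eg}

\begin{eg}
The theorem fails for rules that are merely semialgebraic and analytic. It suffices to apply $t\mapsto t/\sqrt{1+t^2}$ to each coordinate of $\R^\Gamma$.
\end{eg}

\begin{rem}
Finite sets are non-singular algebraic sets. So, by \cite{OAI26}, the assumption ``(a) or (b)'' cannot simply be dropped.
\end{rem}

\begin{qu}\label{qu:open}
Does case (a) hold for singular $A$? Does Corollary \ref{cor:sat} hold for $R=\R$? We do not know the answer to the second question even for $\Gamma=\mathbb Z$; compare \cite{CSC11}.
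\end{qu}

\section{Proof of the main theorem}

We assume that $A\neq\varnothing$ and set $d=\dim A$. After enlarging $M$, we may assume that $1\in M=M^{-1}$ and that \eqref{eq:unif} holds with $N=M$. As in the proof of Corollary \ref{cor:sat}, we may assume that $M$ generates $\Gamma$. In particular $\Gamma$ is countable.

\begin{notation}
We set $W=M^2$, $\Sigma=\tau_W(A^{WM})$ and $S=A^W\setminus\Sigma$. These sets of patterns are semialgebraic. By \eqref{eq:unif}, there is a map $\sigma:\Sigma\to A$ such that $\sigma(\tau(x)|_W)=x(1)$ for all $x$. Two patterns of $\Sigma$ which agree on $M$ have the same image under $\sigma$.
\end{notation}

\begin{lemma}\label{lem:SFT}
A configuration $y$ belongs to the image of $\tau$ if and only if $y[gW]\in\Sigma$ for all $g\in\Gamma$. Its preimage is then $g\mapsto\sigma(y[gW])$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Assume that it holds and set $x(g)=\sigma(y[gW])$. Fix $g$ and choose $x'$ with $\tau(x')=y$ on $gW$. For $m\in M$, the patterns $\tau(x')[gmW]$ and $y[gmW]$ lie in $\Sigma$ and agree on $M$. So $x'(gm)=x(gm)$, and $\tau(x)(g)=\tau(x')(g)=y(g)$.
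\end{proof}

Our task is therefore to prove that $\sigma$ is a continuous $\AS$-map and that $S$ is empty.

\subsection{Generic configurations}\label{sect:sub}

Choose a Borel probability measure on $A$ which is equivalent to the $d$-dimensional volume. We equip the powers of $A$ with the product measures. The measure on $A^\Gamma$ is invariant under the translations $(\gamma x)(g)=x(\gamma^{-1}g)$. We say that $x\in A^\Gamma$ is \emph{generic} if, for every finite $F$, the map $\tau_F$ is a smooth submersion near $x|_{FM}$.

\begin{lemma}\label{lem:generic}
Almost every configuration is generic.
\end{lemma}
\begin{proof}
We may assume that $d\ge1$. A semialgebraic map is smooth and of locally constant rank outside a closed null set. So, for almost every $x$ and for all $g$, the rule $\mu$ is smooth near $x[gM]$ and $\tau_M$ is smooth of constant rank near $x[gM^2]$. We only consider such $x$.

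Fix a Borel trivialization of the tangent bundle of $A$. The derivative of $\tau$ at $x$ is then a matrix $J(x)$ with $d\times d$ blocks $J_{g,h}(x)=\partial\tau(x)(g)/\partial x(h)$. These blocks vanish unless $h\in gM$, and they satisfy
\begin{equation}\label{eq:equiv}
J_{\gamma g,\gamma h}(\gamma x)=J_{g,h}(x).
\end{equation}
The matrix $J(x)$ is injective on the whole product $(\R^d)^\Gamma$. Indeed, if $J(x)u=0$, then $u[gM^2]$ is tangent to a fiber of $\tau_M$, by the constant rank theorem. By \eqref{eq:unif}, the coordinate at $1$ is constant on this fiber. So $u(g)=0$.

Let $\|\cdot\|$ be the Hilbert--Schmidt norm, and define $L(x)$ by
$$L_{g,h}=\frac{J_{g,h}}{1+\sum_{k\in\Gamma}\|J_{k,h}\|}.$$
Its blocks have norm at most $1$, and each row or column contains at most $|M|$ non-zero blocks. So $L(x)$ is a bounded injective operator on $\ell^2(\Gamma,\R^d)$. In its polar decomposition $L=Q\,(L^*L)^{1/2}$, the factor $Q$ is an isometry, and $QQ^*$ is the orthogonal projection onto the closure of the image of $L$. Since $Q$ is the strong limit of $L\,(L^*L+1/k)^{-1/2}$ as $k\to\infty$, its blocks are Borel functions of $x$ and satisfy \eqref{eq:equiv}. By invariance of the measure,
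$$\int\operatorname{tr}\,(QQ^*)_{1,1}=\sum_{h\in\Gamma}\int\|Q_{1,h}\|^2=\sum_{h\in\Gamma}\int\|Q_{h^{-1},1}\|^2=\int\operatorname{tr}\,(Q^*Q)_{1,1}=d.$$
The diagonal entries of an orthogonal projection are at most $1$, with equality only when the corresponding basis vector is fixed. Hence, almost surely, $QQ^*$ fixes the $d$ basis vectors at the site $1$. By invariance, the same holds at every site. So $L(x)$ has dense image almost surely. Then the rows of $J(x)$ indexed by any finite set $F$ are linearly independent, which means that $\tau_F$ is a submersion at $x|_{FM}$.
\end{proof}

\subsection{The set of missed patterns}\label{sect:missed}

We call $x^0\in A^\Gamma$ a \emph{background} if, for every finite $E\subset\Gamma$ and almost every $a\in A^E$, the configuration equal to $a$ on $E$ and to $x^0$ elsewhere is generic. By Lemma \ref{lem:generic} and Fubini's theorem, almost every configuration is a background.

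Fix a background $x^0$ and set $y^0=\tau(x^0)$. For a finite set $F\subset\Gamma$, we set
$$X_F=\left\{x\in A^\Gamma,\ \tau(x)=y^0\text{ outside }F\right\},\qquad f_F:X_F\to A^F,\quad x\mapsto\tau(x)|_F.$$
By \eqref{eq:unif}, the elements of $X_F$ agree with $x^0$ outside $FM$. Thus we may view $X_F$ as the closed $\AS$-subset of $A^{FM}$ given by the equations $\tau(x)(g)=y^0(g)$ for $g\in FM^2\setminus F$. Then $f_F$ is a continuous injective $\AS$-map, and $\dim X_F\le d|F|$.

\begin{lemma}\label{lem:open}
The map $f_F$ is a homeomorphism onto an open subset of $A^F$.
\end{lemma}
\begin{proof}
We first show that $\dim_xX_F=d|F|$ if $x\in X_F$ is generic. Set $F'=FM^4$. The map $\tau_{F'}$ has a continuous local section $s$ sending $\tau(x)|_{F'}$ to $x|_{F'M}$. For $a\in A^F$ close to $f_F(x)$, let $y^a$ be equal to $a$ on $F$ and to $y^0$ elsewhere, and let $x^a=s(y^a|_{F'})$. If $g\in FM^3\setminus FM$, then $gM\subset F'\setminus F$, so $x^a(g)=x^0(g)$ by \eqref{eq:unif}. Let $\tilde x^a$ be the configuration equal to $x^a$ on $FM$ and to $x^0$ elsewhere. It agrees with $x^a$ on $FM^3$, so $\tau(\tilde x^a)=y^a$ on $FM^2$. Outside $FM^2$ we have $\tau(\tilde x^a)=y^0=y^a$. Hence $a\mapsto\tilde x^a$ is a continuous local section of $f_F$ through $x$, which gives the claim.

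Now let $x\in X_F$ be arbitrary, and set $F''=FM^2$. All the configurations equal to $x^0$ outside $FM$ belong to $X_{F''}$, and the generic ones are dense among them. So $x$ is a limit of generic points of $X_{F''}$, and $\dim_xX_{F''}=d|F''|$ by the first step. By Lemma \ref{lem:domain}, $f_{F''}$ sends neighborhoods of $x$ onto neighborhoods of $f_{F''}(x)$. The same then holds for $f_F$, which is the restriction of $f_{F''}$ to the full preimage of the slice $A^F\times\{y^0|_{F''\setminus F}\}$.
\end{proof}

\begin{prop}\label{prop:S}
The set $S$ is a closed $\AS$-subset of $A^W$, and $\sigma:\Sigma\to A$ is a continuous $\AS$-map.
\end{prop}
\begin{proof}
Set $F=WM^2$. For $q\in A^{F\setminus W}$, let $X^q$ be the $\AS$-set of those $x\in X_F$ with $\tau(x)|_{F\setminus W}=q$. By Lemma \ref{lem:open}, the map $x\mapsto\tau(x)|_W$ is a homeomorphism from $X^q$ onto an open $\AS$-subset $\Sigma^q$ of $A^W$. So $\sigma$ is continuous on $\Sigma^q$. Its graph over $\Sigma^q$ is an $\AS$-set, being the image of $X^q$ under the injective $\AS$-map $x\mapsto(\tau(x)|_W,x(1))$.

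Every pattern of $\Sigma$ comes from a configuration equal to $x^0$ outside $WM$, and such a configuration belongs to $X_F$. Hence $\Sigma=\bigcup_q\Sigma^q$. By Theorem \ref{thm:AS}(ii), applied to the complements, finitely many $\Sigma^q$ cover $\Sigma$. Both assertions follow.
\end{proof}

\subsection{Finite models of the image}\label{sect:models}

In this subsection $\Gamma$ is sofic. Let $\varepsilon>0$, and let $V$ be given by Definition \ref{defn:sofic} with $B=M^{10}$. We denote by $V_0$ the set of points satisfying \eqref{eq:good}, and we set $V_{i+1}=\{v\in V_i,\ v\cdot M\subset V_i\}$. By induction, for $0\le k\le i\le9$,
\begin{equation}\label{eq:Vi}
V_i\cdot M^k\subset V_{i-k}\qquad\text{and}\qquad|V\setminus V_i|\le C\varepsilon|V|,\quad\text{where }C=(|M|+1)^9.
\end{equation}
For $y\in A^V$, we write $y[v\cdot W]$ for the pattern $w\mapsto y(v\cdot w)$. Our model for the image of $\tau$ is
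$$Z=\left\{y\in A^V,\ y[v\cdot W]\in\Sigma\text{ for all }v\in V_0\right\}.$$
By Proposition \ref{prop:S}, $Z$ is an open $\AS$-subset of $A^V$. It is not empty, because $\Sigma$ contains a constant pattern, namely the image of a constant configuration.

For $y\in Z$ and $v\in V_0$, we set $x_v(y)=\sigma(y[v\cdot W])$. We have
\begin{equation}\label{eq:recover}
y(v)=\mu\left((x_{v\cdot m}(y))_{m\in M}\right)\qquad\text{for }v\in V_1.
\end{equation}
Indeed, choose $x\in A^\Gamma$ with $\tau(x)|_W=y[v\cdot W]$. For $m\in M$, the patterns $\tau(x)[mW]$ and $y[(v\cdot m)\cdot W]$ lie in $\Sigma$ and agree on $M$. So $x_{v\cdot m}(y)=x(m)$, which gives \eqref{eq:recover}.

\begin{notation}
We set $D=V_6$ and $E=V_7$. We denote by $\xi:Z\to A^D$ the map $y\mapsto(x_v(y))_{v\in D}$. It is a continuous $\AS$-map by Proposition \ref{prop:S}.
\end{notation}

The next lemma says that the coordinates $x_v$, $v\in D$, can be prescribed freely.

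\begin{lemma}\label{lem:section}
For every $y\in Z$ there is a continuous map $s_y:A^D\to Z$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\xi\circ s_y$ is the identity of $A^D$;
\item $s_y(\xi(y'))=y'$ for every $y'\in Z$ which agrees with $y$ outside $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $a\in A^D$, let $x'\in A^{V_0}$ be equal to $a$ on $D$ and to $x_v(y)$ at each $v\in V_0\setminus D$. Define $z=s_y(a)\in A^V$ by
$$z(v)=\mu(x'[v\cdot M])\ \text{ if }v\in V_1,\qquad z(v)=y(v)\ \text{ if }v\notin V_1.$$
It depends continuously on $a$. We check that $z[v\cdot W]\in\Sigma$ and $\sigma(z[v\cdot W])=x'(v)$ for every $v\in V_0$. This gives $z\in Z$ and (i).

If $v\in D\cdot M^3$, then $v\in V_3$, so $v\cdot W\subset V_1$ and $v\cdot M^3\subset V_0$. Hence $z[v\cdot W]=\tau_W(x'[v\cdot M^3])$, and the claim is clear.

Otherwise $v\cdot M^3$ misses $D$, since $v=(v\cdot g)\cdot g^{-1}$ for $g\in M^3$. Then \eqref{eq:recover} shows that $z[v\cdot W]=y[v\cdot W]$. As $v\notin D$, we have $x'(v)=x_v(y)$, and the claim holds again.

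For (ii), let $v\in V_0\setminus D$. Then $v\cdot M$ misses $E$, because $E\cdot M\subset D$. Hence $x_v(y')=x_v(y)$. So, for $a=\xi(y')$, we have $x'(v)=x_v(y')$ on the whole of $V_0$. By \eqref{eq:recover}, $s_y(a)=y'$ on $V_1$. Outside $V_1$, both are equal to $y$.
\end{proof}

Let $T\subset V_9$ be a maximal subset such that the windows $t\cdot W$, $t\in T$, are pairwise disjoint. By maximality $V_9\subset T\cdot M^4$, and by \eqref{eq:Vi} we have $T\cdot W\subset E$. If $C\varepsilon\le1/2$, then
\begin{equation}\label{eq:T}
|T|\ge\delta|V|,\qquad\text{where }\delta=\frac1{2|M|^4}.
\end{equation}

\subsection{Comparison of the two counts}\label{sect:end}

\begin{lemma}\label{lem:count1}
If $\Gamma$ is sofic, then $p(\Sigma)=p(A^W)$.
\end{lemma}
\begin{proof}
Set $p=p(A)\ge1$, and assume that $p(\Sigma)\le p^{|W|}-1$. We have $Z\subset\Sigma^T\times A^{V\setminus T\cdot W}$. By Lemmas \ref{lem:p} and \ref{lem:section}(i),
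$$p^{|D|}\le p(Z)\le p(\Sigma)^{|T|}\,p^{|V|-|T||W|}\le\left(1-p^{-|W|}\right)^{|T|}p^{|V|}.$$
Using \eqref{eq:Vi} and \eqref{eq:T}, we get $p^{-C\varepsilon}\le(1-p^{-|W|})^\delta$. The right-hand side is less than $1$ and does not depend on $\varepsilon$. This is absurd for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:count2}
If $\Gamma$ is sofic and $S$ has codimension greater than $j\ge0$, then $n_j(\Sigma)\le n_j(A^W)$.
\end{lemma}
\begin{proof}
Set $n=n_j(A)\ge1$, and assume that $n_j(\Sigma)\ge n^{|W|}+1$. The complement of $Z$ in $A^V$ is a finite union of cylinders over $S$, so it has codimension greater than $j$. Hence we may choose $q\in A^{V\setminus E}$ such that the complement in $A^E$ of the open set
$$Y=\{e\in A^E,\ (e,q)\in Z\}$$
has codimension greater than $j$. Fix a point $y\in Y\times\{q\}$.

Set $\Omega=\Sigma^T\times A^{E\setminus T\cdot W}$. This is an open subset of $A^E$ containing $Y$, and restriction to $E$ maps $Z$ into $\Omega$. By Lemma \ref{lem:section}(ii), the inclusion of $Y$ in $\Omega$ is the composite
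$$Y\xrightarrow{\ e\,\mapsto\,\xi(e,q)\ }A^D\xrightarrow{\ a\,\mapsto\,s_y(a)|_E\ }\Omega.$$
By Remark \ref{rem:N}, $\N_j(Y)\to\N_j(\Omega)$ is onto. Therefore $\N_j(A^D)\to\N_j(\Omega)$ is onto as well, and
$$n^{|D|}\ge n_j(\Omega)=n_j(\Sigma)^{|T|}\,n^{|E|-|T||W|}\ge\left(1+n^{-|W|}\right)^{|T|}n^{|E|}.$$
Using \eqref{eq:Vi} and \eqref{eq:T}, we get $n^{C\varepsilon}\ge(1+n^{-|W|})^\delta$. This is again absurd for small $\varepsilon$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Assume that $S\ne\varnothing$, and let $c$ be its codimension. By Proposition \ref{prop:S}, we may apply Proposition \ref{prop:dichotomy} with $U=\Sigma$.

In case (a), Lemma \ref{lem:count1} excludes (I), and Lemma \ref{lem:count2} with $j=c-1$ excludes (II). We get a contradiction.

In case (b), we have $p(A^W)=1=p(\Sigma)$. So (II) holds: $c\ge1$, and some $\eta\in H^{c-1}(\Sigma)$ takes the value $1$ on every meridian of $S$. We are going to lift a meridian through $\tau_W$.

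Given a background $x^0$, let $S'=A^W\setminus f_W(X_W)$. This closed semialgebraic set contains $S$. By Lemma \ref{lem:SFT}, it is the union, over the finitely many $g$ with $gW\cap W\ne\varnothing$, of the sets
$$\left\{a\in A^W,\ y^a[gW]\in S\right\},$$
where $y^a$ is equal to $a$ on $W$ and to $y^0$ elsewhere. Such a set is a cylinder over a slice of $S$. It has codimension at least $c$, unless $y^0|_{gW\setminus W}$ belongs to a certain null subset of $A^{gW\setminus W}$. By Lemma \ref{lem:generic}, $\tau_{gW\setminus W}$ is a submersion almost everywhere, so the preimage of this subset is null. Hence we may choose the background so that $S'$ has codimension $c$.

There is then a point near which $S$ and $S'$ coincide and form a submanifold of codimension $c$. A small meridian $\ell$ at this point lies in $f_W(X_W)$. By Lemma \ref{lem:open}, $f_W^{-1}$ is a continuous section of $\tau_W:A^{WM}\to\Sigma$ over $f_W(X_W)$. So $\ell$ is the image under $\tau_W$ of a reduced $(c-1)$-cycle of $A^{WM}$. Since $A^{WM}$ has the homology of a point, $\ell$ is a boundary in $\Sigma$. This contradicts $\eta(\ell)=1$.

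Thus $S=\varnothing$ in both cases. By Lemma \ref{lem:SFT}, $\tau$ is bijective and $\tau^{-1}$ is the cellular automaton with local rule $\sigma:A^W\to A$. This rule is a continuous $\AS$-map by Proposition \ref{prop:S}.
\end{proof}

\end{document}
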